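\documentclass[prb,onecolumn,amsmath,amssymb,eqsecnum,nobibnotes]{revtex4}
\usepackage{bm}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\title{Carrier heating and the critical fields for spin rotation in a Rashba semiconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bloch equations of a dirty Rashba semiconductor predict that a homogeneous magnetization rotates in every electric field above a critical value. We analyze the underlying energy-resolved diffusion equation without assuming a shape for the energy distribution. For elastic scattering there is no critical field: all relaxation rates are real and proportional to the field. For a nondegenerate gas with energy relaxation time $\tau_E$ and zero-field spin relaxation rate $\Omega_T$, we prove that the rotation is confined between a lower and an upper critical field. This window is open for $\Omega_T\tau_E<1$ and closed for $\Omega_T\tau_E\geq19$. The ratio of rotation frequency to decay rate never exceeds $(\Omega_T\tau_E)^{-1/2}$. For fast energy relaxation its maximum for the slowest mode is one third of this value.
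\end{abstract}
\maketitle

\section{Introduction}

Turning spins by electrical means is a central task of semiconductor spintronics\cite{Datta}. In a diffusive electron gas the Rashba interaction has two competing effects. The random motion of the carriers destroys a magnetization\cite{DP}, while their drift in an in-plane electric field turns it\cite{Kalevich}.

Damker, B\"ottger and Bryksin\cite{Damker} found that for small polarons this competition produces a critical field, above which the decaying magnetization rotates. Bleibaum\cite{Bleibaum} derived energy-resolved spin diffusion equations for a disordered electron gas without energy relaxation. He reduced them to Bloch equations by assuming that the carriers keep their kinetic energy, and he obtained the same transition. Bryksin and Kleinert\cite{BK} recovered it under the opposite assumption of a thermalized energy distribution. In these theories the rotation becomes ever better defined as the field grows.

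Heating is known to modify the spin dynamics. It has been studied by numerical solution of kinetic equations\cite{Weng}, and it has been described by an electron temperature in the analysis of measured spin lifetimes\cite{Beck}. Analytical theories are available for fast energy relaxation\cite{Bronold} and for the quasiballistic streaming regime\cite{Golub}. To our knowledge, it has not been determined when the rotation exists if heating, energy relaxation and spin relaxation take place on comparable time scales.

This paper addresses that question in the diffusive regime, with no expansion in the field or in the energy relaxation rate. Our main tool is an exact factorization of the symmetric part of the relaxation operator, which gives uniform control of its lowest levels. We show that the transition of Ref.~\onlinecite{Bleibaum} is absent from the diffusion equation it was derived from. Energy relaxation restores it, but only together with a second transition at which the rotation stops again. We also derive an exact Bloch equation with memory and determine how well defined the rotation can be.

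\section{Basic equations}

The carriers move in a plane and have the Hamilton operator
\begin{equation}
H=\frac{\hat{\bm p}^2}{2m}+Fx+{\bm\sigma}\cdot({\bm N}\times\hat{\bm p})+V({\bm x}),
\end{equation}
where ${\bm N}=N{\bm e}_z$ and $V$ is a white-noise potential with scattering time $\tau$. We take $N,F>0$, since the signs only fix the sense of rotation. With $\epsilon$ the kinetic energy, we define
\begin{equation}\label{defs}
q=\frac{2mN}{\hbar},\qquad b=\frac{\tau}{m},\qquad D(\epsilon)=b\epsilon,\qquad
\Omega(\epsilon)=q^2D(\epsilon),\qquad f=qbF .
\end{equation}
Here $\Omega$ is the D'yakonov--Perel' rate and $f$ is the precession frequency at the drift velocity. As in Ref.~\onlinecite{Bleibaum}, we omit the small coupling between spin and charge.

A homogeneous spin distribution ${\bm s}({\bm p},t)$ with angular average ${\bm S}(\epsilon,t)$ obeys
\begin{equation}
\partial_t{\bm s}-F\partial_{p_x}{\bm s}-q({\bm e}_z\times{\bm v})\times{\bm s}
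=({\bm S}-{\bm s})/\tau+I{\bm S}.
\end{equation}
The operator $I$ describes quasielastic energy exchange with a bath at temperature $T$ (we set $k_B=1$). It has the Fokker--Planck form\cite{LP}
\begin{equation}\label{FP}
I{\bm S}=\partial_\epsilon\, w(\epsilon)\,[\,1-2n(\epsilon)+T\partial_\epsilon\,]{\bm S}.
\end{equation}
Here $w$ is the energy loss rate and $n$ is the stationary occupation number. The factor $1-2n$ comes from linearizing the Pauli factor. Derivatives act on everything to their right.

In the diffusive regime ${\bm s}={\bm S}-\tau\sum_iv_i{\cal D}_i{\bm S}$, with ${\cal D}_x=-F\partial_\epsilon-q\,{\bm e}_y\times$ and ${\cal D}_y=q\,{\bm e}_x\times$. The angular average then gives $\partial_t{\bm S}=\sum_i{\cal D}_iD{\cal D}_i{\bm S}+I{\bm S}$. The component $S_y$ decouples from $S=(S_x,S_z)^T$:
\begin{align}
\partial_tS&=(F\partial_\epsilon+qJ)D(F\partial_\epsilon+qJ)S-\Omega PS+IS,\label{main}\\
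\partial_tS_y&=F^2\partial_\epsilon D\partial_\epsilon S_y-\Omega S_y+IS_y.\label{mainy}
\end{align}
We use the matrices
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad W=1+P,\qquad \sigma_3=1-2P.
\end{equation}
There is no flux through $\epsilon=0$. The magnetization is $M=\int S\,d\epsilon$.

For $I=0$ these are the diffusion equations of Ref.~\onlinecite{Bleibaum}, Eq.~(4.10), for a homogeneous state. Their spinless part goes back to Ref.~\onlinecite{BB}, and their covariant form is discussed in Ref.~\onlinecite{Bleibaum05}. They require $\tau$ to be the shortest relaxation time. At the relevant energies they also require $ql\ll1$, $Fl\ll\epsilon$ and $\epsilon\tau\gg\hbar$, where $l$ is the mean free path. All results below are statements about these equations.

The ansatz $S=M(t)\delta(\epsilon-\mu)$ of Ref.~\onlinecite{Bleibaum} gives
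\begin{equation}\label{Bloch}
\dot M=-[fJ+\Omega(\mu)W]M,
\end{equation}
with rates $3\Omega/2\pm(\Omega^2/4-f^2)^{1/2}$. These become complex at $F_c=q\mu/2$. However, the variance of the kinetic energy grows at the rate $2DF^2$. At $F=F_c$ it is of order $\mu^2$ after one spin lifetime, whatever the material parameters. The ansatz therefore fails at the very field at which it predicts a transition.

Unless stated otherwise we consider a nondegenerate gas ($n\ll1$) with $w=\gamma\epsilon$, where $\gamma=1/\tau_E\geq0$. The case $\gamma=0$ does not depend on the statistics and is the model of Ref.~\onlinecite{Bleibaum}. We put
\begin{equation}
\Omega_T=\Omega(T),\qquad g=\Omega_T\tau_E,\qquad h=f^2+\gamma\Omega_T,\qquad
u=\frac{\epsilon}{bF^2+\gamma T}.
\end{equation}
With $\partial=\partial_u$, Eq.~(\ref{main}) becomes
\begin{equation}\label{scaled}
\partial_tS=\partial u(\partial+\gamma)S+fJ(2u\partial+1)S-huWS .
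\end{equation}
For $\gamma>0$ the stationary particle distribution is proportional to $e^{-\gamma u}$. This is a Maxwellian with temperature $T_e=T+bF^2\tau_E$.

\section{The relaxation operator}

The substitution $S=e^{-\gamma u/2}\psi$ turns Eq.~(\ref{scaled}) into $\partial_t\psi=-\cL\psi$, where
\begin{align}
\cL&=\cH+\gamma fuJ-\gamma/2,\label{L}\\
\cH&=-\partial u\partial-fJ(2u\partial+1)+uA^2\label{H1}\\
&=-\nabla u\nabla+u(\gamma^2/4+\gamma\Omega_T+hP).\label{H2}
\end{align}
Here $\nabla=\partial+fJ$ and
\begin{equation}
A={\rm diag}(a_1,a_2),\qquad a_j=\sqrt{\gamma^2/4+jh}.
\end{equation}
We work with square-integrable $\psi$ on $u>0$ and define the symmetric operator $\cH$ by its quadratic form $\cH[\psi]$. A mode is a solution of $\cL\psi=\lambda\psi$. We write $\lambda=\Gamma+i\omega$ and call the mode rotating if $\omega\neq0$. The slowest modes are those with the smallest $\Gamma$.

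The operator (\ref{H1}) is an oscillator with noncommuting matrix coefficients. Related operators were introduced by Parmeggiani and Wakayama\cite{PW}, and the simplicity of their lowest level was studied in Ref.~\onlinecite{HS}. We need a quantitative level spacing for all parameter values. We obtain it from a matrix version of the factorization method\cite{IH}.

\subsection{Factorization}

Let
\begin{equation}
\bar a=\frac{a_1+a_2}{2},\qquad \rho=\frac{a_2-a_1}{2},\qquad \eta=\frac{\rho}{\bar a},\qquad
\sin\vartheta=\frac{f}{\bar a},\qquad r=\bar a\cos\vartheta,
\end{equation}
with $0<\vartheta<\pi/2$. Since $a_2\leq\sqrt2\,a_1$ and $a_j\geq\sqrt j\,f$, we have
\begin{equation}\label{range}
\eta\leq3-2\sqrt2=0.17157\ldots,\qquad
\cos\vartheta\geq(8\sqrt2-11)^{1/2}=0.56009\ldots
\end{equation}
Both relations are equalities for $\gamma=0$.

We introduce the rotation $O=\cos\vartheta+J\sin\vartheta$ and the matrix $Z=OA$. From $A=\bar a-\rho\sigma_3$ we find
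\begin{equation}
Z^TZ=A^2,\qquad Z=fJ+R,\qquad R=r-\rho\,O\sigma_3 .
\end{equation}
The matrix $O\sigma_3$ is a reflection. Hence $R$ is symmetric, $(R-r)^2=\rho^2$, and $R\geq r-\rho>0$. Multiplying out $(-\partial+Z^T)u(\partial+Z)$ gives the identity
\begin{equation}\label{fact}
\cH=\cB^\dagger u\,\cB+R,\qquad \cB=\partial+Z.
\end{equation}
The remainder $R$ is a constant matrix, whereas the anisotropy in Eq.~(\ref{H1}) is unbounded.

As a first consequence we compare $\cH$ with $\cH_0=-\partial u\partial+uA^2$, whose eigenfunctions are Laguerre functions with eigenvalues $(2n+1)a_j$. At fixed $A$, the condition $r>\rho$ survives the replacement of $f$ by $f/(1-\delta)$ for a small absolute constant $\delta>0$. Thus $\cH-\delta\cH_0\geq0$. Furthermore, $2\cH_0-\cH=\sigma_3\cH\sigma_3\geq0$. Therefore
\begin{equation}\label{coercive}
\delta\,\cH_0\leq\cH\leq2\cH_0 .
\end{equation}
So $\cH$ has a purely discrete spectrum $0<E_1\leq E_2\leq\dots$, and $E_n$ grows linearly with $n$.

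\subsection{The two lowest levels}

The kernel of $\cB$ consists of the functions $e^{-Zu}\psi(0)$. Its Gram matrix $G=\int_0^\infty e^{-Z^Tu}e^{-Zu}du$ is the unique solution of $Z^TG+GZ=1$. Substitution shows that
\begin{equation}
G=\frac{OA^{-1}O^T}{2\cos\vartheta}.
\end{equation}
If $o_j$ is the $j$th column of $O$, an orthonormal basis of the kernel is therefore
\begin{equation}
\phi_j=\sqrt{2e_j}\,e^{-Zu}o_j,\qquad e_j=a_j\cos\vartheta\qquad(j=1,2).
\end{equation}
Integrating $\partial(\phi_i\cdot\phi_j)=-2\phi_i\cdot R\phi_j$, we obtain
\begin{equation}\label{Ritz}
\langle\phi_i,\cH\phi_j\rangle=\langle\phi_i,R\phi_j\rangle=e_j\delta_{ij}.
\end{equation}
We also have $\int_u^\infty|\phi_1|^2=\phi_1(u)\cdot G\phi_1(u)\leq|\phi_1(u)|^2/(2e_1)$. Integrating this inequality with the weights $1$ and $2u$ gives
\begin{equation}\label{second}
\|u\phi_1\|\leq\frac{1}{\sqrt2\,e_1}.
\end{equation}

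Next we show that $\cB^\dagger u\,\cB$ has a gap above its kernel. Let $\chi$ be orthogonal to $\phi_1$ and $\phi_2$, and put
\begin{equation}
\xi(u)=\int_u^\infty e^{-Z^T(u'-u)}\chi(u')\,du' .
\end{equation}
Then $\chi=\cB^\dagger\xi=(-\nabla+R)\xi$, and the orthogonality means that $\xi(0)=0$. The triangle inequality gives
\begin{equation}\label{tri}
\|\chi\|\geq\big(\|\nabla\xi\|^2+r^2\|\xi\|^2\big)^{1/2}-\rho\|\xi\|
\geq\frac{\|\nabla\xi\|+(r-\sqrt2\rho)\|\xi\|}{\sqrt2}.
\end{equation}
A function that vanishes at the origin satisfies $\int|\xi|^2du/u\leq\|\xi'\|\,\|\xi\|$. This is the hydrogen ground-state inequality, obtained from $\|\xi'+(k-1/u)\xi\|^2\geq0$ with $k=\|\xi'\|/\|\xi\|$. We apply it to $e^{fJu}\xi$. The square of Eq.~(\ref{tri}) then yields
\begin{equation}
\|\chi\|^2\geq\Delta\,\|\nabla\xi\|\,\|\xi\|\geq\Delta\,\|u^{-1/2}\xi\|^2,\qquad
\Delta=2(r-\sqrt2\rho)>0 .
\end{equation}
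On the other hand, $\|\chi\|^2=\langle\xi,\cB\chi\rangle\leq\|u^{-1/2}\xi\|\,\|u^{1/2}\cB\chi\|$. Hence $\|u^{1/2}\cB\chi\|^2\geq\Delta\|\chi\|^2$. If $\Pi$ projects onto the orthogonal complement of the kernel, this means that
\begin{equation}\label{compare}
\cH\geq R+\Delta\,\Pi .
\end{equation}

The right-hand side splits into small blocks. Because $(R-r)^2=\rho^2$ and $e_{1,2}=r\mp\rho\cos\vartheta$, Eq.~(\ref{Ritz}) implies
\begin{equation}
R\phi_j=e_j\phi_j+\beta\chi_j,\qquad R\chi_j=\beta\phi_j+(2r-e_j)\chi_j,\qquad\beta=\rho\sin\vartheta .
\end{equation}
Here $\chi_1$ and $\chi_2$ are orthonormal and orthogonal to the kernel. On the pairs $(\phi_1,\chi_1)$ and $(\phi_2,\chi_2)$, the operator $R+\Delta\Pi$ thus acts as
\begin{equation}\label{blocks}
\begin{pmatrix}e_1&\beta\\ \beta&e_2+\Delta\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix}e_2&\beta\\ \beta&e_1+\Delta\end{pmatrix}.
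\end{equation}
On the remaining space it is at least $r-\rho+\Delta$. This exceeds $e_2$, since Eq.~(\ref{range}) gives $\Delta>2\rho$.

Let $d=e_2-e_1=2\rho\cos\vartheta$, so that $d<\Delta$. The min-max principle, applied to Eqs.~(\ref{Ritz}), (\ref{compare}) and (\ref{blocks}), gives
\begin{equation}\label{levels}
e_1-\frac{\beta^2}{\Delta+d}\leq E_1\leq e_1,\qquad
e_2-\frac{\beta^2}{\Delta-d}\leq E_2\leq e_2 .
\end{equation}
The ratio
\begin{equation}
\frac{\beta^2}{d(\Delta-d)}=
\frac{\eta\sin^2\vartheta}{4\cos\vartheta\,[(1-\eta)\cos\vartheta-\sqrt2\eta]}
\end{equation}
increases with $\eta$ and with $\vartheta$. At the extreme values (\ref{range}) it equals $0.237\ldots<1/4$. For all parameters, Eqs.~(\ref{compare}) and (\ref{blocks}) therefore imply
\begin{equation}\label{gap}
\cH[\chi]\geq\big(e_1+\tfrac34d\big)\|\chi\|^2\qquad\mbox{whenever }\chi\perp\phi_1 .
\end{equation}

\subsection{Modes and magnetization}

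We now check that the modes govern the observable decay. For $\gamma=0$ they form an orthonormal basis. For $\gamma>0$, Eq.~(\ref{H2}) gives
\begin{equation}\label{sector}
|\langle\psi,\gamma fuJ\psi\rangle|\leq(4f/\gamma)\,\cH[\psi].
\end{equation}
Hence $\cL+\gamma/2$ is sectorial and has a compact inverse, with singular values $O(1/n)$. A compact operator has a complete system of root vectors if its numerical range lies in an angle $\pi/p$ with $p\geq1$ and its singular values are $o(n^{-1/p})$ (Ref.~\onlinecite{GK}, Chap.~V, Sec.~6). This applies here with $p$ slightly larger than one. The time evolution is a compact analytic semigroup, so the slowest modes determine the long-time behavior of a generic initial state.

Each mode $S(u)$ decays exponentially in the mean square. For $\gamma>0$ this follows from $S=e^{-\gamma u/2}\psi$. For $\gamma=0$ we use the identity
\begin{equation}\label{IMS}
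{\rm Re}\,\langle p^2\psi,\cH\psi\rangle=\cH[p\psi]-\int u\,p'^2|\psi|^2du ,
\end{equation}
valid for real weights $p(u)$. Unbounded weights are first cut off at large $u$. Since $\cH\geq\delta f^2u$, the choice $p=e^{ku}$ with $k^2<\delta f^2$ shows that $e^{ku}\psi$ is square integrable.

By Eq.~(\ref{scaled}), the moments $m_k=\int u^kS\,du$ of a mode satisfy
\begin{equation}
hWm_{k+1}=[\lambda-k\gamma-(2k+1)fJ]m_k+k^2m_{k-1}.
\end{equation}
If $m_0$ vanished, all moments would vanish, and so would $S$. Thus every mode carries a nonzero magnetization.

\section{Exact Bloch equations}

For $\gamma>0$ we introduce the Laguerre moments $C_n=\int L_n(\epsilon/T_e)S\,d\epsilon$, so that $C_0=M$. We also write $\Omega_e=\Omega(T_e)=h/\gamma$. The polynomials satisfy $(xL_n')'-xL_n'=-nL_n$, $xL_n'=n(L_n-L_{n-1})$ and $xL_n=(2n+1)L_n-(n+1)L_{n+1}-nL_{n-1}$. Partial integration of Eq.~(\ref{scaled}) then gives
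\begin{equation}\label{hier}
\dot C_n=-[n\gamma+(2n+1)(fJ+\Omega_eW)]C_n+n(2fJ+\Omega_eW)C_{n-1}+(n+1)\Omega_eWC_{n+1}.
\end{equation}
Suppose the stationary gas is polarized uniformly at $t=0$, so that $C_n(0)=0$ for $n\geq1$. We take the Laplace transform and eliminate these moments by the method of matrix continued fractions\cite{Risken}. The result is $M(s)=\cG_0(s)M(t=0)$, where
\begin{equation}\label{CF}
\cG_n^{-1}=s+n\gamma+(2n+1)(fJ+\Omega_eW)-(n+1)^2\Omega_eW\,\cG_{n+1}\,(2fJ+\Omega_eW).
\end{equation}
The truncations of this fraction are Galerkin approximations in the basis $e^{-\gamma u/2}L_n(\gamma u)$, whose span is dense in the form domain. They converge for ${\rm Re}\,s>0$, because the form of $s+\cL$ is bounded and coercive there. Coercivity follows from
\begin{equation}\label{pos}
\cH-\gamma/2=(\nabla+\gamma/2)^\dagger u(\nabla+\gamma/2)+u(\gamma\Omega_T+hP)\geq0 .
\end{equation}
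The lowest truncation, $\cG_1=0$, is Eq.~(\ref{Bloch}) with $\mu$ replaced by $T_e$. The term containing $\cG_1$ is the memory stored in the energy distribution.

We shall need the two slowest rates for fast energy relaxation. We set $\gamma=1$ and take $\zeta=f+h$ small. At $f=h=0$ the rates are $0,1,2,\dots$, each twofold degenerate. The form of $\cL$ is linear in $f$ and $h$, with relatively bounded coefficients. The two-dimensional slow subspace therefore depends analytically on both parameters (Ref.~\onlinecite{Kato}, Chap.~VII, Sec.~4). On this subspace Eq.~(\ref{hier}) with $n=1$ gives $C_1=[2fJ+hW+O(\zeta^2)]C_0$. The equation with $n=0$ then reads $\dot M=-\Lambda M$, where
\begin{equation}\label{Lambda}
\Lambda=fJ+hW-hW(2fJ+hW)+O(h\zeta^2).
\end{equation}
The eigenvalues of this real matrix are
\begin{equation}\label{slow}
\lambda_\pm=\tfrac32h\,[1+O(\zeta)]\pm\sqrt{(1-3h)^2(h^2/4-f^2)+O(h\zeta^3)} .
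\end{equation}

The $y$ component can be found in closed form for all $\gamma\geq0$. We write $M_y(t)=\int\varphi(u,t)S_y(\epsilon,0)\,d\epsilon$. By Eq.~(\ref{mainy}), $\dot\varphi=(\partial-\gamma)u\partial\varphi-hu\varphi$ with $\varphi(u,0)=1$. This equation is known from the theory of square-root diffusions\cite{CIR}. Its solution is $\varphi=y^{-1}\exp(-u\dot y/y)$, where $\ddot y+\gamma\dot y=hy$, $y(0)=1$ and $\dot y(0)=0$. For spins injected at the energy $\mu$ we obtain
\begin{equation}\label{My}
\frac{M_y(t)}{M_y(0)}=\frac{a_1e^{\gamma t/2}}{Y(t)}
\exp\Big[-\frac{\Omega(\mu)\sinh a_1t}{Y(t)}\Big],\qquad
Y(t)=a_1\cosh a_1t+\frac\gamma2\sinh a_1t .
\end{equation}

\section{Application to the decay of a magnetization}

\subsection{Decay without energy relaxation}

For $I=0$ the right-hand side of Eq.~(\ref{main}) is generated by the symmetric form
\begin{equation}
-\int D(\epsilon)\,\big(|F\partial_\epsilon S+qJS|^2+q^2|S_z|^2\big)\,d\epsilon .
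\end{equation}
The spectrum is therefore real for every field and every positive function $D(\epsilon)$. This includes the Markovian quantum corrections used in Ref.~\onlinecite{Bleibaum}, which multiply all spin transport coefficients by a common factor.

For $D=b\epsilon$ the rescaling $u\to u/f$ removes all parameters from $\cH/f$. The rates are
\begin{equation}
\lambda_n=\ell_nf=\ell_n\,\frac{2N\tau F}{\hbar},
\end{equation}
where the $\ell_n$ are pure numbers. In units of $f$ we have $e_1=(8\sqrt2-11)^{1/2}$, $e_2=\sqrt2e_1$, $\beta=3-2\sqrt2$ and $\Delta=(1+\sqrt2)e_1-2+\sqrt2$. Equation (\ref{levels}) then gives
\begin{equation}\label{numbers}
0.530<\ell_1<0.561,\qquad 0.736<\ell_2<0.793 .
\end{equation}
The slow modes live at energies of order $F/q$. There the diffusion approximation requires $f\tau\ll1$ and $F\tau\gg q\hbar$.

We can also bound the magnetization at finite times. Take the initial condition $S=M(0)\delta(\epsilon-\mu)$ of Ref.~\onlinecite{Bleibaum}, set $f=1$, and normalize $S$ as a density in $u$. The vector $e^{Ju}S$ diffuses with the scalar generator $\partial u\partial$ and is damped by a nonnegative matrix. By the Trotter formula, $|S|/|M(0)|$ is at most the scalar propagator
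\begin{equation}
t^{-1}e^{-(u+u_0)/t}I_0(2\sqrt{uu_0}/t).
\end{equation}
Here $u_0$ corresponds to $\mu$ and $I_0$ is the modified Bessel function. This propagator has unit integral and never exceeds $1/t$. Hence $|M(t)|\leq|M(0)|$ and $\|S(t)\|\leq|M(0)|/\sqrt t$.

Equation (\ref{IMS}) with $p=\sqrt{1+u}$ gives $|M|\leq\|(1+u)S\|\leq{\rm const}\,\|\cH S\|$. We apply the spectral theorem to $S(t)=e^{-(t-1)\cH}S(1)$ for $t\geq3$, and use $|M(t)|\leq|M(0)|$ at earlier times. Restoring the units, we find
\begin{equation}\label{uniform}
|M(t)|\leq c_0\,e^{-\ell_1ft}\,|M(0)|\qquad(t\geq0),
\end{equation}
where $c_0$ is independent of $\mu$, $F$, $N$ and $\tau$.

The same estimates show that $M(t)=\sum_nM_ne^{-\ell_nft}$, with real vectors $M_n$, converges absolutely for $t>0$. The first nonvanishing term dominates at late times, so the direction of $M$ tends to a limit.

Equation (\ref{Bloch}) gives the correct initial slope, and the field does tilt the magnetization. For $F\gg F_c$, however, it predicts a number of visible revolutions proportional to $F$. Equation (\ref{uniform}) excludes this, because the magnetization is lost within a time of order $1/f$. The $y$ component also depends on the field. Instead of $e^{-\Omega t}$, Eq.~(\ref{My}) gives
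\begin{equation}
\frac{M_y(t)}{M_y(0)}=\frac{1}{\cosh ft}\exp\Big[-\frac{\Omega(\mu)}{f}\tanh ft\Big].
\end{equation}

\subsection{Lower and upper critical fields}

We now take $\gamma>0$. The only antisymmetric term in Eq.~(\ref{L}) is $\gamma fuJ$, so a rotating mode needs both a field and a bath.

Suppose that some rate is real. Its eigenfunction $\psi$ can then be chosen real. The operator $\cL$ is the sum of $\gamma fuJ-hu\sigma_3/2$ and a real symmetric operator that commutes with $J$. The latter drops out when we take the scalar product of $\cL\psi=\lambda\psi$ with $J\psi$. What remains is
\begin{equation}
\gamma f\langle\psi,u\psi\rangle=\frac h2\langle J\psi,u\sigma_3\psi\rangle\leq\frac h2\langle\psi,u\psi\rangle .
\end{equation}
This is impossible for $2\gamma f>h$. Consequently, \emph{every mode rotates if}
\begin{equation}\label{inner}
2f>\Omega_T+f^2\tau_E .
\end{equation}

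For a converse we consider $\cH+\kappa\gamma fuJ$ with $0\leq\kappa\leq1$. By Eqs.~(\ref{Ritz}) and (\ref{gap}), at $\kappa=0$ exactly one eigenvalue lies to the left of the line
\begin{equation}\label{line}
{\rm Re}\,z=e_1+\tfrac38d .
\end{equation}
Suppose that for some $\kappa$ an eigenvalue $z$ lies on this line. We write its eigenfunction as $\psi=\alpha\phi_1+\chi$ with $\chi\perp\phi_1$. We take the scalar product of the eigenvalue equation with $\chi-\alpha\phi_1$ and keep the real part. The off-diagonal elements of $\cH$ cancel, and the diagonal elements of $uJ$ are imaginary. Equations (\ref{second}) and (\ref{gap}) leave
\begin{equation}
0\geq\tfrac38d\,\big(|\alpha|^2+\|\chi\|^2\big)-\frac{\sqrt2\,\gamma f}{e_1}\,|\alpha|\,\|\chi\| .
\end{equation}
This is a contradiction if $\gamma f<3\sqrt2\,de_1/8$. Using $h=4\rho\bar a$ and Eq.~(\ref{range}), we find
\begin{equation}
\frac{3\sqrt2}{8}\,de_1=\frac{3\sqrt2}{16}(1-\eta)\big[\gamma\Omega_T+(1-4\eta)f^2\big]
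\geq0.219\,\gamma\Omega_T+0.068f^2>\frac{\gamma\Omega_T}{5}+\frac{f^2}{15}.
\end{equation}
Thus no eigenvalue reaches the line (\ref{line}) if $\gamma f\leq\gamma\Omega_T/5+f^2/15$.

By Eq.~(\ref{sector}), the eigenvalues to the left of the line stay in a bounded set. They depend continuously on $\kappa$, since the operators form an analytic family with compact resolvent\cite{Kato}. Their total algebraic multiplicity is therefore still one at $\kappa=1$. Nonreal eigenvalues come in conjugate pairs, so this eigenvalue is real. We conclude that \emph{the slowest mode is unique and does not rotate if}
\begin{equation}\label{outer}
15f\leq3\Omega_T+f^2\tau_E .
\end{equation}

The conditions (\ref{inner}) and (\ref{outer}) hold without any restriction on $f\tau_E$ or $g$. They have the same form, so they locate the rotating regime up to numerical factors. For $g\geq75/4$, Eq.~(\ref{outer}) is satisfied at every field and there is no transition.

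For $g<1$, Eq.~(\ref{inner}) is satisfied in a finite interval of fields. Let $F_{c1}$ and $F_{c2}$ be the infimum and supremum of the fields at which a slowest mode rotates. The corresponding frequencies obey
\begin{equation}\label{window}
\frac g5\leq f_{c1}\tau_E\leq1-\sqrt{1-g},\qquad 1+\sqrt{1-g}\leq f_{c2}\tau_E\leq15 .
\end{equation}
In particular, there is an upper critical field, with
\begin{equation}\label{Fc2}
\frac{\hbar}{2N\tau\tau_E}\leq F_{c2}\leq\frac{15\,\hbar}{2N\tau\tau_E}.
\end{equation}
At this field $f\tau$ is of order $\tau/\tau_E$, so it lies inside the diffusive regime.

For small $g$ the lower field follows from Eq.~(\ref{slow}). In units with $\gamma=1$ and for $f\leq g$, the radicand changes sign only where $2f=h+O(g^3)$. With $h=g+f^2$ this gives
\begin{equation}\label{Fc1}
F_{c1}=\frac{qT}{2}\Big[1+\frac g4+O(g^2)\Big].
\end{equation}
The leading term is the critical field of Ref.~\onlinecite{Damker}.

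The rotation also stops at high fields when Pauli blocking is kept. To see this, we work with $S$ itself and measure times and $u$ in units of $1/f$. The relaxation operator is then the elastic operator of Sec.~V\,A plus
\begin{equation}
\frac{\gamma\Omega_T}{f^2}\,uW-\frac\gamma f\,\partial u(1-2n).
\end{equation}
Since $|1-2n|\leq1$, Eq.~(\ref{coercive}) shows that the relative form bound of this perturbation is $O(1/f)$, uniformly in $n$. By Eq.~(\ref{numbers}), the line ${\rm Re}\,\lambda=0.65f$ lies in a gap of the elastic spectrum. For large $f$ a Neumann series shows that no eigenvalue crosses this line as the perturbation is switched on. The slowest rate is again simple and real, and its ratio to $f$ tends to $\ell_1$.

\subsection{Quality of the rotation}

The quantity $Q=|\omega|/\Gamma$ is the phase by which a mode advances during its lifetime. We first bound it for arbitrary $D(\epsilon)$, $w(\epsilon)$ and $n(\epsilon)$, with $T>0$. We put $K=F^2D+Tw$ and $B=(1-2n)w$, and substitute $S=e^{-\Phi}\psi$ with $\partial_\epsilon\Phi=B/(2K)$. Completing the square in Eq.~(\ref{main}) gives
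\begin{equation}
\cL={\cal A}^\dagger K{\cal A}+\Omega\Big(\frac{Tw}{K}+P\Big)+\frac{qFDB}{K}J,\qquad
{\cal A}=\partial_\epsilon+\frac{B}{2K}+\frac{qFD}{K}J .
\end{equation}
For a normalized mode we take the real and imaginary parts of $\langle\psi,\cL\psi\rangle$. Dropping the nonnegative first term and using the inequality of arithmetic and geometric means, we get
\begin{equation}
\Gamma\geq2\int\frac{\Omega}{K}\sqrt{Tw(Tw+K)}\,|\psi_x\psi_z|\,d\epsilon,\qquad
|\omega|\leq2\int\frac{qFD|B|}{K}\,|\psi_x\psi_z|\,d\epsilon .
\end{equation}
Since $|B|\leq w$, comparison of the integrands yields
\begin{equation}\label{Qgen}
Q^2\leq\sup_\epsilon\Big[\frac{w}{T\Omega}\,\frac{F^2D}{F^2D+2Tw}\Big]
\leq\sup_\epsilon\frac{w(\epsilon)}{T\,\Omega(\epsilon)} .
\end{equation}
This holds for every mode, at every field, and for either statistics. For $D=b\epsilon$ and $w=\gamma\epsilon$ it reads $Q\leq g^{-1/2}$.

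For the nondegenerate gas there is a second bound. For a normalized mode let $U=\langle\psi,u\psi\rangle$ and $U_z=\langle\psi,uP\psi\rangle$. Partial integration gives $1=-2\,{\rm Re}\langle\psi,u\nabla\psi\rangle$, and hence $\|u^{1/2}\nabla\psi\|^2\geq1/(4U)$. Furthermore, $\omega^2\leq4\gamma^2f^2UU_z\leq4\gamma^2hUU_z$. Equation (\ref{H2}) now gives
\begin{equation}
\Gamma+\frac\gamma2\geq\frac{1+\omega^2/\gamma^2}{4U}+\Big(\frac{\gamma^2}{4}+\gamma\Omega_T\Big)U .
\end{equation}
Minimizing over $U$, we obtain a relation that does not contain the field:
\begin{equation}\label{hyper}
(1+2\Gamma\tau_E)^2\geq(1+\omega^2\tau_E^2)(1+4g).
\end{equation}

Finally we determine the largest $Q$ of the slowest mode as $g\to0$. We set $\gamma=1$ and fix a small number $f_0$, independent of $g$. For $f\leq f_0$, Eqs.~(\ref{Lambda}) and (\ref{slow}) show that a rotating slow mode has $|\omega|=f+O(h)$ and $\Gamma=\frac32h[1+O(\zeta)]$. Since $f^2\leq h$, it follows that
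\begin{equation}
Q=\frac{2f}{3(g+f^2)}+O(1).
\end{equation}
The first term is largest at $f=\sqrt g$, where Eq.~(\ref{inner}) holds.

For $f\geq f_0$, $\Gamma$ is at least the lowest eigenvalue of the operator (\ref{pos}) with $\Omega_T=0$. This eigenvalue is positive, because no nonzero function $e^{-u/2-fJu}\psi(0)$ has an identically vanishing $z$ component. It is continuous in $f$, and by Eq.~(\ref{fact}) it grows without bound as $f\to\infty$. Thus $\Gamma$ has a positive lower bound independent of $g$, and Eq.~(\ref{hyper}) gives $Q^2\leq4+4/\Gamma=O(1)$.

Combining the two ranges, we obtain
\begin{equation}\label{Qmax}
\sup_FQ=\frac{1}{3\sqrt{\Omega_T\tau_E}}+O(1)\qquad(\Omega_T\tau_E\to0).
\end{equation}
To leading order the optimum is reached at $F=(mT/\tau\tau_E)^{1/2}$, where $T_e=2T$. This also shows that the power of $g$ in the general bound $Q\leq g^{-1/2}$ cannot be improved.

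\section{Results}

We have studied the decay of a homogeneous magnetization in a dirty Rashba semiconductor while keeping the full energy distribution. This replaces the single critical field of the Bloch equations by a picture in which energy relaxation decides whether the magnetization rotates.

Without energy relaxation, which is the regime of Ref.~\onlinecite{Bleibaum}, no mode rotates at any field. The rates are universal multiples of $2N\tau F/\hbar$, and the smallest multiple lies between $0.530$ and $0.561$. The long-time decay rate is thus linear in both the field and the Rashba coupling, and independent of the injection energy.

With energy relaxation, the magnetization of a nondegenerate gas obeys the exact Bloch equation (\ref{CF}). All modes in the $x$-$z$ plane rotate under condition (\ref{inner}), while the slowest one is purely damped under condition (\ref{outer}). For $\Omega_T\tau_E<1$ the rotation therefore begins at a lower critical field and ends at an upper one, Eqs.~(\ref{window}) and (\ref{Fc2}). For $\Omega_T\tau_E\geq19$ the slowest mode never rotates. The earlier theories\cite{Damker,BK} are recovered for $\tau_E\to0$, when the upper field moves to infinity.

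Raising the field cannot make the rotation arbitrarily well defined. The bound (\ref{Qgen}) holds for any energy dependence of the diffusion coefficient and of the loss rate, and for Fermi as well as Boltzmann statistics. For fast energy relaxation the optimum is given by Eq.~(\ref{Qmax}) and is reached when the field doubles the carrier temperature. Equation (\ref{hyper}) involves only measurable rates and can be tested in a time-resolved experiment.

The numerical factors in Eq.~(\ref{outer}) are not claimed to be optimal. Between the conditions (\ref{inner}) and (\ref{outer}) we have located the boundary only through Eq.~(\ref{Fc1}), and we have not shown that the rotating fields form a single interval. Carrier-carrier collisions and optical phonon emission are not described by Eq.~(\ref{FP}) and require a separate treatment.

\end{document}
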